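\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathbf e}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Convolution and square in cyclic groups:\\ the sign of the critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $d=a+b$ be odd, with $a,b$ positive integers and $a\equiv\frac{(d+1)^2}{4}$ mod $4$.
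Benoist solved the equation $f\star f(2t)=\la f(t)^2$ on $\Z/d\Z$ for
$\la=\sqrt a+i\sqrt b$, and asked about $\la=-\sqrt a+i\sqrt b$.
We show that all four values $\pm\sqrt a\pm i\sqrt b$ occur as soon as $d>10^7$.
We also show that $-m$ occurs for $d=m^2$, for every odd $m\geq 5$.
The solutions are theta functions attached to lattices in quaternion algebras.
\end{abstract}

\section{The functional equation}

A transformation formula for theta functions usually gives a constant easily
up to sign, and the sign is the delicate part.
This paper is about a problem in which one has to produce both signs.
Elliptic curves often reach only one of them. We reach the other one with abelian surfaces.

\subsection{Introduction}

Let $G$ be an abelian group of odd order $d$. Following Benoist \cite{B1}, we call
$\la\in\C$ a \emph{critical value} on $G$ if some non-zero function $f:G\to\C$ satisfies
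\begin{equation}\label{eqcrit}
\textstyle\sum\limits_{\ell\in G}f(k+\ell)\,f(k-\ell)=\la\,f(k)^2
\qquad\text{for all $k$ in $G$.}
\end{equation}
Such a function is said to be \emph{$\la$-critical}. For $G=\Z/d\Z$, the value $\la$
is said to be \emph{$d$-critical}.

The main theorem of \cite{B1} states that $\sqrt a+i\sqrt b$ is $d$-critical
whenever $a$ and $b$ are positive integers with
\begin{equation}\label{eqcong}
a+b=d\qquad\text{and}\qquad a\equiv\tfrac{(d+1)^2}{4}\bmod 4 .
\end{equation}
If $a$ is not a square, Galois conjugation shows that $-\sqrt a+i\sqrt b$ is $d$-critical too.
If $a$ is a square this can fail: Gr\"obner basis computations in \cite{B1} show that
$-1+2i$ is not $5$-critical and that $-2+i\sqrt7$ is not $11$-critical.
Question 2.11 of \cite{B1} asks whether $-\sqrt a+i\sqrt b$ is always $d$-critical
when $d\not\equiv2$ mod $3$, and at most one exception is expected there for each $d\equiv 2$ mod $3$.
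The same paper asks for which odd $m$ the value $-m$ is $m^2$-critical.

Our main result, Theorem \ref{thmmain}, says that there are only finitely many exceptions
altogether, whatever the class of $d$ modulo $3$, and that they all have $d\le 10^7$.
We do not determine the exact list of exceptions below this bound.
Theorem \ref{thmsquare} answers the question on $-m$.

\subsection{Comments}

\hspace*{1.5em}$\star$
Write $a=m^2$. According to \cite[Cor.~3.5]{B1}, the Jacobi theta functions used there
give the value $-m+i\sqrt b$ exactly when $-b$ is not a square modulo $2m^2$.
For instance they never give $-1+i\sqrt{d-1}$.

$\star$
In \cite{B2}, Benoist attaches critical values to unitary $\Q$-endomorphisms of principally
polarized abelian varieties, which he obtains from the Cayley transform.
His general theorem gives these values up to sign. He then uses a formula of Stark to find
the sign in explicit families, such as $\sqrt a+\sqrt c+i\sqrt{b-2\sqrt{ac}}$.
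In \cite{B3} he shows that, for $\sqrt a\pm i\sqrt b$, the function $f$ can be taken equal
to the conjugate of its Fourier transform, and he discusses the critical values given by Jacobi sums.
To our knowledge the two questions above have remained open.

$\star$
The idea of using abelian varieties of higher dimension comes from \cite{B2}.
Our Proposition \ref{protheta} is a variant of that construction, in which the sign is carried
by a Gauss sum. We prove it directly by Poisson summation.
The main work is then to find lattices for which the sign is negative and the group is cyclic.

\section{Critical values}

We recall the known constraints on critical values, and then state our results.

\subsection{Necessary conditions}

\begin{Fact}[{\cite[Prop.~2.1 and Lemma 2.5]{B1}}]\label{facB}
Let $\la$ be a $d$-critical value.\\
$(i)$ The number $d/\la$ is $d$-critical, and $|\la|<d$ unless $\la=d$.\\
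$(ii)$ The number $\frac{\la-1}{2}$ is an algebraic integer.\\
Moreover, for positive integers with $a+b=d$, the number $\frac12(\sqrt a+i\sqrt b-1)$
is an algebraic integer if and only if \eqref{eqcong} holds.
\end{Fact}

The congruence in \eqref{eqcong} means that $(a,b)\equiv(1,0)$ or $(0,3)$ mod $4$.
We will often use that an automorphism $\sigma$ of $\C$ sends a $\la$-critical function $f$
to the $\sigma(\la)$-critical function $\sigma\circ f$, which is even if $f$ is even.

\subsection{Critical values of both signs}

\begin{Thm}\label{thmmain}
Let $d>10^7$ be odd, let $a,b$ be positive integers with $a+b=d$, and let $\la$ be any of
the four numbers $\pm\sqrt a\pm i\sqrt b$. Then $\la$ is $d$-critical if and only if
$a\equiv\frac{(d+1)^2}{4}$ {\rm mod} $4$. In this case there is an even $\la$-critical function.
\end{Thm}

For $d\le 2\cdot10^{12}$ the proof uses four entries of a published table
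(Fact \ref{factable}). For larger $d$ it uses no machine computation.

\begin{Thm}\label{thmsquare}
For every odd integer $m\ge5$, the value $-m$ is $m^2$-critical.
\end{Thm}

This range is optimal. The value $-1$ is clearly not $1$-critical, and $-3$ is not
$9$-critical by the computations of \cite{B1}.

For a large prime, Theorem \ref{thmmain} gives all the imaginary quadratic critical values.
It also answers, for these values, the question on even functions in \cite[Question 2.8]{B1}.

\begin{Cor}
Let $p>10^7$ be prime. The non-real $p$-critical values of degree $2$ over $\Q$ are exactly the numbers
\[
m\pm i\sqrt{p-m^2}\qquad\text{with}\quad m\in\Z,\quad m^2<p,\quad m\equiv\tfrac{p+1}{2}\bmod 2 .
\]
Each of them has an even critical function.
\end{Cor}

\begin{proof}
Let $\la$ be such a critical value and $m$ its real part. By Fact \ref{facB}, the integer
$|\la|^2$ divides $p^2$ and is neither $1$ nor $p^2$, so it equals $p$.
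The trace $m-1$ and the norm $\frac{p+1-2m}{4}$ of $\frac{\la-1}{2}$ are integers,
so $\la$ is in the list. The converse is Theorem \ref{thmmain} when $m\neq0$.
When $m=0$ one has $p\equiv3$ mod $4$, and the Gaussian functions
$k\mapsto e^{\pm 4i\pi k^2/p}$ give the values $\pm i\sqrt p$.
\end{proof}

\section{Theta functions and quaternion algebras}

This section contains the proofs of Theorems \ref{thmmain} and \ref{thmsquare}.

\subsection{Two criteria}

Both theorems will follow from two sufficient conditions, which are valid for every odd $d$.

\begin{Prop}\label{proA}
Let $m,b$ be positive integers with $b\equiv0$ or $3$ {\rm mod} $4$ and $d:=m^2+b$ odd.
Assume that there are an integer $N>m$ and a prime divisor $q$ of $N$ such that $q^2\nmid d$,
\[
b':=b-4N(N-m)>0,
\]
and neither $-b$ nor $-b'$ is a square in $\Q_q$.
Then the values $-m\pm i\sqrt b$ are $d$-critical, with even critical functions.
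\end{Prop}

\begin{Prop}\label{proB}
Let $m,c,u$ be positive integers and $v$ a non-zero integer, with $c\equiv0$ or $3$ {\rm mod} $4$
and $d:=m^2+(u+v)^2c$ odd. Assume that
\[
E:=m^2+4uvc
\]
is positive and is not a square. If $v<0$, assume also that some prime $q\nmid m$ ramifies in
$\Q(\sqrt{-c})$. Then all the values $\pm m\pm i(u+v)\sqrt c$ are $d$-critical, with even critical functions.
\end{Prop}

\begin{Exa} The following values are not given by \cite[Cor.~3.5]{B1}.\\
$\star$ $d=13$, $\la=-1+2i\sqrt3$: Proposition \ref{proA} with $N=q=2$ and $b'=4$.\\
$\star$ $d=19$, $\la=-2+i\sqrt{15}$: Proposition \ref{proA} with $N=q=3$ and $b'=3$.\\
$\star$ $d=29$, $\la=-1+2i\sqrt7$: Proposition \ref{proB} with $c=7$ and $u=v=1$.
\end{Exa}

We prove these criteria in Sections \ref{sectheta} to \ref{secsign}, and apply them in Section \ref{secchoose}.

\subsection{A summation formula}\label{sectheta}

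We write $\e(t):=e^{2i\pi t}$. Let $R$ be $\Z$ or $\Z_p$, and let $\La$ be a free $R$-module of rank $2g$.
Let $\om$ be an alternating form on $\La$ with values in $R$ and non-zero determinant.
Let $Q$ be a quadratic form on $\La$ with values in $R\otimes\Q$. We set
\[
S(x,y):=Q(x+y)-Q(x)-Q(y),\qquad M:=\om+S,
\]
\[
\La_0:=\{x\in\La\mid S(x,\La)\subset R\},\qquad
\Ga:=\{x\in\La\otimes\Q\mid M(x,\La)\subset R\}.
\]
Note that $\Ga\cap\La=\La_0$.

\begin{Def}
We call $(\La,\om,Q)$ a \emph{triple} over $R$ if $\det M\ne0$ and $Q(\La_0)\subset R$.
Its \emph{group} is $G:=\Ga/\La_0$.
Its \emph{finite form} is the group $T:=\La/\La_0$ together with the function $Q$ mod $R$.
Its \emph{polynomial} is $\det(\om+tS)$, computed in a basis of $\La$.
\end{Def}

Over $\Z_p$ we consider the polynomial only up to a unit. Multiplying both forms by a unit of $\Z_p$
changes neither $T$ nor $G$. Over $\Z$, the property of being a triple can be checked on the
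completions $\La_p$, and the group and the finite form are the direct sums of the local ones.
For a triple over $\Z$ one has
\begin{equation}\label{eqorder}
|G|=|T|\,|\det M|,
\end{equation}
and we introduce the Pfaffian and the Gauss sum
\[
\rho:=(\det\om)^{1/2}>0,\qquad \tau:=\textstyle\sum\limits_{n\in T}\e(-Q(n)).
\]
Since $S$ induces a non-degenerate pairing $T\times T\to\Q/\Z$, one has $|\tau|^2=|T|$.

A triple over $\Z$ is \emph{elliptic} if $V:=\La\otimes\R$ is a direct sum of planes which are
orthogonal for both $\om$ and $S$, and on each of which $Q$ is definite. We can then identify $V$ with $\C^g$ so that
\[
\om(x,y)=\textstyle\sum_j{\rm Im}(x_j\overline y_j),\qquad Q(x)=\frac12\sum_j\mu_j|x_j|^2,
\]
with non-zero real numbers $\mu_j$. The lattice $\La$ has covolume $\rho$, and the polynomial is
$\rho^2\prod_j(1+\mu_j^2t^2)$. The \emph{value} of the triple is
\begin{equation}\label{eqvalue}
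\la:=\rho\,\tau\,\textstyle\prod_j(1+i\mu_j).
\end{equation}

\begin{Prop}\label{protheta}
If the group $G$ of an elliptic triple has odd order, then its value $\la$ is critical on $G$,
with an even critical function.
\end{Prop}

\begin{Lem}\label{lemsum}{\bf Summation formula}
Let $F:V\to\C$ be such that $e^{\pi|x|^2}F(x)$ is holomorphic and
$F(x+n)=\e(\om(x,n))F(x)$ for all $n$ in $\La$. Then the function $\Phi:=\e(Q)F$ is
$\La_0$-periodic on $\Ga$, and
\[
\textstyle\sum\limits_{\ell\in G}\Phi(\ell)=\la\,F(0).
\]
\end{Lem}

\begin{proof}
The function $\Phi$ is bounded and satisfies
\begin{equation}\label{eqPhi}
\Phi(x+n)=\e\big(Q(n)+M(x,n)\big)\,\Phi(x)\qquad(x\in V,\ n\in\La).
\end{equation}
The lattice $\Ga_0:=\{x\in V\mid M(x,\La_0)\subset\Z\}$ contains $\La$, and it contains $\Ga$ with index $|T|$.
Hence $\Ga_0/\La_0=G\oplus T$. By \eqref{eqPhi}, $\Phi$ is $\La_0$-periodic on $\Ga_0$ and
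\begin{equation}\label{eqGT}
\textstyle\sum\limits_{\gamma\in\Ga_0/\La_0}\Phi(\gamma)=\overline\tau\sum\limits_{\ell\in G}\Phi(\ell).
\end{equation}

For $\eps>0$ we compute $I_\eps:=\int_V\Phi(x)e^{-\pi\eps|x|^2}dx$ in two ways.
First we average over the rotations $x\mapsto e^{i\varphi}x$. The mean value property of the
holomorphic function $e^{\pi|x|^2}F(x)$ gives
\begin{equation}\label{eqI}
I_\eps=F(0)\,\textstyle\prod_j(1+\eps-i\mu_j)^{-1}.
\end{equation}
Next, let $\Omega$ be a fundamental parallelepiped for $\La_0$ whose boundary avoids $\Ga_0$.
By \eqref{eqPhi} and the Poisson formula for $\La_0$,
\begin{align*}
I_\eps&=\int_\Omega\Phi(x)\sum_{n\in\La_0}\e(M(x,n))\,e^{-\pi\eps|x+n|^2}\,dx\\
&=\frac1{\rho|T|}\int_\Omega\Phi(x)\sum_{\gamma\in\Ga_0}\e(-M(x-\gamma,x))\,K_\eps(x-\gamma)\,dx,
\end{align*}
where
\[
K_\eps(x):=\int_V\e(M(x,y))\,e^{-\pi\eps|y|^2}dy
=\eps^{-g}\exp\Big(-\frac\pi\eps\sum_j(1+\mu_j^2)|x_j|^2\Big).
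\]
This Gaussian has total mass $\prod_j(1+\mu_j^2)^{-1}$ and concentrates at $0$ when $\eps\to0$. Therefore
\[
\lim_{\eps\to0}I_\eps=\frac{1}{\rho|T|\prod_j(1+\mu_j^2)}\sum_{\gamma\in\Ga_0/\La_0}\Phi(\gamma).
\]
We conclude with \eqref{eqGT}, \eqref{eqI} and the equality $|T|=\tau\overline\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{protheta}]
Consider the maps $\psi:\La\to\{\pm1\}$ such that
$\psi(n+n')=\psi(n)\psi(n')(-1)^{\om(n,n')}$. In a basis of $\La$, one of them is
$n\mapsto(-1)^{\sum_{j<k}\om_{jk}n_jn_k}$, and the others are its products with the characters of $\La/2\La$.
They are even and equal to $1$ on $2\La$. To such a map we attach the theta function
\[
\theta(x):=\textstyle\sum\limits_{n\in\La}\psi(n)\exp\big(-\frac\pi2|x-n|^2+i\pi\om(x,n)\big).
\]
It is even, the function $e^{\pi|x|^2/2}\theta(x)$ is holomorphic, and a shift of the index gives
\[
\theta(x+n)=\psi(n)\,e^{i\pi\om(x,n)}\,\theta(x)\qquad(n\in\La).
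\]
The average of $\theta(0)$ over all $\psi$ is $\sum_{n\in2\La}e^{-\pi|n|^2/2}>0$.
So we can choose $\psi$ with $\theta(0)\neq0$. For $x$ in $\Ga$, we set
\[
f(x):=\e(2Q(x))\,\theta(2x).
\]
For $n$ in $\La_0$ one has $f(x+n)=\e(2M(x,n))f(x)=f(x)$. Thus $f$ is a non-zero even function on $G$.

Fix $k$ in $\Ga$. The function $F(x):=\theta(2k+x)\,\theta(2k-x)$ satisfies the assumptions of
Lemma \ref{lemsum}, and
\[
f(k+\ell)\,f(k-\ell)=\e(4Q(k))\,\Phi(2\ell).
\]
Since $|G|$ is odd, $\ell\mapsto2\ell$ is a bijection of $G$. The sum over $\ell$ is therefore
$\la\,\e(4Q(k))\,\theta(2k)^2=\la f(k)^2$.
\end{proof}

\subsection{Explicit lattices}\label{secexplicit}

Let $A$ and $B$ be integers congruent to $0$ or $1$ mod $4$, not both even, with $AB<0$.
When $A<0$ we set $\sqrt A:=i\sqrt{|A|}$. Let $\kappa\in\{0,1\}$ be the class of $AB$ mod $4$, and let
\[
Q_1(x_1,x_2):=\tfrac1A\big(x_1^2+\kappa\,x_1x_2+\tfrac{\kappa-AB}{4}\,x_2^2\big).
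\]
The matrix $S_1$ of the associated bilinear form has determinant $-B/A>0$. We set
$J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{Lem}\label{lembinary}
$(\Z^2,J,Q_1)$ is a triple, with $|T|=|A|$ and $\tau=\sqrt A$.
\end{Lem}

\begin{proof}
If $A$ is odd, $Q_1$ is integral over $\Z_2$. Over $\Z_p$ with $p$ odd, it differs from
$(x_1+\kappa x_2/2)^2/A$ by an integral form. So we have a triple, whose finite form is $y^2/A$ on $\Z/A\Z$,
and $\tau=\sum_{y\bmod A}\e(-y^2/A)$.

If $A$ is even, then $B\equiv1$ mod $4$ and $Q_1=x_1^2/A-Bx_2^2/4$. This form is integral on
$\La_0=\frac A2\Z\times2\Z$, and $\tau=\frac{1+i}{2}\sum_{y\bmod A}\e(-y^2/A)$.

In both cases we conclude with Gauss's formula: $\sum_{y\bmod n}\e(y^2/n)$ equals
$\sqrt n$, $i\sqrt n$ or $(1+i)\sqrt n$ according as $n\equiv1$, $3$ or $0$ mod $4$.
\end{proof}

The group of a triple over $R$ is isomorphic to $R^{2g}/(R^{2g}\cap{}^tMR^{2g})$. It depends only on
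the matrix $M$ up to row and column operations over $R$. Let $w\in\Z$.
The matrix $A(wJ+S_1)$ is integral, has an entry equal to $2$, and has determinant $A(Aw^2-B)$. Hence
\begin{equation}\label{eqsmith}
wJ+S_1\ \text{ is equivalent to }\ {\rm diag}(1/A,\;Aw^2-B)\ \text{ over $\Z_p$, for $p$ odd.}
\end{equation}

\begin{Exa}\label{exaB}
Assume \eqref{eqcong} and take $A=a$, $B=-b$. By \eqref{eqorder} and \eqref{eqsmith}, the group of
$(\Z^2,J,Q_1)$ is cyclic of order $d$. Its value is $\sqrt a\,(1+i\sqrt{b/a})=\sqrt a+i\sqrt b$.
This recovers the main theorem of \cite{B1}.
\end{Exa}

We now pass to rank $4$. Until the end of Section \ref{secsign} we fix integers $u>0$ and $v\ne0$ such that
\begin{equation}\label{eqdata}
d:=|A(u+v)^2-B|\ \text{ is odd},\qquad E:=B-4uvA\ \text{ satisfies }\ AE<0 .
\end{equation}
The polynomial
\[
P(t):=(u+vt^2)^2-\tfrac BA\,t^2
\]
has four distinct purely imaginary roots, namely
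\begin{equation}\label{eqroots}
(\pm\sqrt{AB}\pm\sqrt{AE})/(2vA).
\end{equation}
In a triple with polynomial $P$ the form $S$ is non-degenerate, and we define an endomorphism $Z$ by
$\om(x,y)=S(Zx,y)$. It is skew-adjoint for $S$, and its characteristic polynomial is $P/v^2$.

\begin{Def}
A \emph{model} is a triple of rank $4$ over $\Z$ such that\\
$\star$ its polynomial is $P$ and its group is cyclic of order $d$;\\
$\star$ $Q(\La)\subset\frac1A\Z$, and $\tau$ is a Galois conjugate of $\sqrt A$;\\
$\star$ $Q$ is indefinite if $v>0$, and definite if $v<0$.
\end{Def}

\begin{Lem}\label{lemvalue}
A model is elliptic, and its value is one of the two numbers
\[
\tau\,\big(u+v\pm i\sqrt{-B/A}\,\big).
\]
\end{Lem}

\begin{proof}
The eigenspaces of $Z^2$ in $V$ are two planes, orthogonal for $S$ and $\om$. On each of them $Z^2$ is a
negative scalar and $Z$ is skew-adjoint, so $Q$ is definite there. Thus the triple is elliptic, $\rho=u$, and
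\[
P(t)=u^2(1+\mu_1^2t^2)(1+\mu_2^2t^2).
\]
This gives $\mu_1\mu_2=\pm v/u$, and the condition on the signature forces $\mu_1\mu_2=-v/u$.
The coefficient of $t^2$ then gives $u^2(\mu_1+\mu_2)^2=-B/A$. We substitute in \eqref{eqvalue}.
\end{proof}

The \emph{standard triple} is $\La=\Z^4$ with
\[
\om=uJ\oplus J,\qquad Q(x)=Q_1(x_1,x_2)+x_1x_3+v\,x_2x_4 .
\]

\begin{Lem}\label{lemstandard}
The standard triple has polynomial $P$, its finite form is that of $Q_1$, and its group is cyclic of order $d$.
Its form $Q$ is hyperbolic over $\Q$. In particular it is a model when $v>0$.
\end{Lem}

\begin{proof}
The claim on the finite form holds because $Q-Q_1$ is integral. With $C:={\rm diag}(1,v)$, one has
\[
\om+tS=\begin{pmatrix}uJ+tS_1&tC\\ tC&J\end{pmatrix}.
\]
The Schur complement of the lower right block is $(u+vt^2)J+tS_1$, whose determinant is $P(t)$.
By \eqref{eqorder}, $|G|=|A|\,P(1)=d$, which is odd. For $t=1$ the reduction to the Schur complement is done by
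row and column operations over $\Z$, so $G$ is cyclic by \eqref{eqsmith}.
Finally $Q$ is non-degenerate and vanishes on the plane $x_1=x_2=0$.
\end{proof}

\subsection{Definite quaternion algebras}\label{secquat}

When $v<0$ we need a definite form. We obtain it by changing the standard triple at one prime.
We use the following classical facts, for which we refer to \cite[Chap.~12--15]{Voight}.

$\star$ There is a unique quaternion division algebra $\D_q$ over $\Q_q$. Its reduced norm $\nrd$ is, up to isometry,
the only anisotropic quadratic form of rank $4$ over $\Q_q$. Every quadratic field extension of $\Q_q$ embeds in $\D_q$.

$\star$ The integral elements of $\D_q$ form a ring $\mathcal O$ with a maximal ideal $\mathfrak Q$. The quotient
$\mathcal O/\mathfrak Q$ is the field $\mathbb F_{q^2}$, and the reduced trace maps $\mathfrak Q$ into $q\Z_q$. On $\mathcal O$, the bilinear form
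${\rm trd}(x\overline y)$ associated with $\nrd$ has determinant $q^2$ up to a unit.

$\star$ There is a quaternion algebra $\D$ over $\Q$ ramified exactly at $q$ and $\infty$. It contains every
imaginary quadratic field in which $q$ does not split.

\begin{Lem}\label{lemconj}
Let $\mathbb B$ be a quaternion algebra over $\Q_p$. The endomorphisms of $\mathbb B$ which are skew-adjoint for $\nrd$
and have characteristic polynomial $P/v^2$ are the maps $x\mapsto\alpha x-x\beta$, where $\alpha,\beta$ have trace zero and
\begin{equation}\label{eqalbe}
\{\alpha^2,\beta^2\}=\Big\{\frac{AB}{(2vA)^2},\ \frac{AE}{(2vA)^2}\Big\}.
\end{equation}
Any two of them are conjugate under a similitude of $\nrd$.
\end{Lem}

\begin{proof}
The maps $x\mapsto\alpha x-x\beta$, with $\alpha,\beta$ of trace zero, are skew-adjoint and form a space of dimension $6$.
So they are all the skew-adjoint maps. The characteristic polynomial of such a map is
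$t^4-2(\alpha^2+\beta^2)t^2+(\alpha^2-\beta^2)^2$, and it equals $P/v^2$ exactly when \eqref{eqalbe} holds.
The isometry $x\mapsto\overline x$ exchanges the roles of $\alpha$ and $\beta$.
Two elements of trace zero with the same non-zero square are conjugate in $\mathbb B$, and the maps
$x\mapsto h_1xh_2^{-1}$ are similitudes.
\end{proof}

\begin{Lem}\label{lemglue}
Assume $v<0$. Suppose that, for some prime $q$, there is a triple over $\Z_q$ with $Q$ anisotropic, with polynomial $P$,
with cyclic group, and with the same finite form as the standard triple over $\Z_q$. Then there is a model.
\end{Lem}

\begin{proof}
Call this triple $\mathcal L_q$. For $p\neq q$, let $\mathcal L_p$ be the standard triple over $\Z_p$.
Let $\D$ be ramified exactly at $q$ and $\infty$. For every $p$, the quadratic space of $\mathcal L_p$ is isometric to
$(\D\otimes\Q_p,\nrd)$.

Lemma \ref{lemconj}, applied to $\mathcal L_q$, shows that the negative integers $AB$ and $AE$ are squares of
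elements of trace zero of the division algebra $\D_q$. So they are not squares in $\Q_q$.
Hence $\D$ contains elements $\alpha,\beta$ of trace zero satisfying \eqref{eqalbe}. On $\D$ we set
\[
Q:=\nrd,\qquad \om(x,y):=S(\alpha x-x\beta,\,y).
\]
Fix a lattice $\La^1$ in $\D$. Choose a finite set $\Sigma$ of primes, containing the divisors of $Avdq$, such that
for $p\notin\Sigma$ the forms $\om$ and $Q$ are integral on $\La^1_p$ and $S$ is unimodular on $\La^1_p$.
For these $p$ we get a triple with polynomial $P$ and with $T=G=0$, as is the case for $\mathcal L_p$.

For $p\in\Sigma$, Lemma \ref{lemconj} provides a lattice $\La_p\subset\D\otimes\Q_p$ and a scalar $c_p\in\Q_p^*$ such that
$(\La_p,c_p\om,c_pQ)$ is isomorphic to $\mathcal L_p$. Let $\La$ be the lattice of $\D$ whose completions are
$\La_p$ for $p\in\Sigma$ and $\La^1_p$ for $p\notin\Sigma$. Let $c_0:=\prod_{p\in\Sigma}p^{{\rm val}_p(c_p)}$.

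At each $p\in\Sigma$, $(\La,c_0\om,c_0Q)$ is obtained from $\mathcal L_p$ by multiplying both forms by a unit.
It is therefore a triple, its group is cyclic, and $c_0Q(\La)\subset\frac1A\Z$.
Its polynomial is $P$ times a positive rational number which is a unit at every prime, so it is $P$.
By the Chinese remainder theorem, its finite form is that of $Q_1$ multiplied by an integer prime to $A$.
Hence its Gauss sum is a Galois conjugate of $\sqrt A$, and its group has order $d$ by \eqref{eqorder}.
Finally $c_0Q$ is positive definite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proA}]
We take $A=1$, $B=-b$, $u=N-m$ and $v=-N$. Then $E=-b'$ and \eqref{eqdata} holds.
A model has $\tau=1$, so its value is one of $-m\pm i\sqrt b$ by Lemma \ref{lemvalue}.
By Proposition \ref{protheta} and complex conjugation, it is enough to construct the local triple of Lemma \ref{lemglue}.

Since $B$ and $E$ are not squares in $\Q_q$, they have square roots of trace zero in $\D_q$. The elements
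\[
\xi:=\tfrac12(\kappa+\sqrt B),\qquad \xi':=\tfrac12(\kappa+\sqrt E)
\]
belong to $\mathcal O$. They have the same trace, and their norms differ by $uv$, which is a multiple of $q$.
So their images in $\mathbb F_{q^2}$ are roots of the same quadratic polynomial.
After changing the sign of $\sqrt E$ if necessary, $\xi\equiv\xi'$ mod $\mathfrak Q$.
As $\mathbb F_{q^2}$ is commutative, $\xi x-x\xi'$ lies in $\mathfrak Q$ for all $x$ in $\mathcal O$. We set
\[
Q:=\nrd,\qquad Zx:=(\xi x-x\xi')/v,\qquad \om(x,y):=S(Zx,y),\qquad k:=v/q .
\]
By Lemma \ref{lemconj}, $Z$ has characteristic polynomial $P/v^2$. The form $k\om$ is integral on $\mathcal O$.
Up to a unit, its determinant is $k^4q^2u^2/v^2=(ku)^2$.

Choose a basis $e_1,\dots,e_4$ of $\mathcal O$ in which $k\om=n_1J\oplus n_2J$.
Since $k$ divides $n_1n_2$ in $\Z_q$, we can write $k=k_1k_2$ with $k_1\mid n_1$ and $k_2\mid n_2$.
On the lattice with basis $k_2e_1,e_2,k_1e_3,e_4$, both $\om$ and $Q$ are integral, and $\det S$ is $q^2k^2=v^2$ up to a unit.
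This is a triple with polynomial $P$ and $T=0$. The order of its group is the $q$-part of $P(1)=d$.
This order is $1$ or $q$, so the group is cyclic.
\end{proof}

\begin{Exa}
For $d=13$, one can take for $\La$ the Hurwitz quaternions, with $Q=\nrd$ and
$Zx=\frac12((\mathbf i+\mathbf j+\mathbf k)x-x\mathbf i)$. Then $\rho=\tau=1$ and $\mu_j=\sqrt3\pm1$, so that $\la=-1+2i\sqrt3$.
\end{Exa}

\subsection{Changing the sign of the Gauss sum}\label{secsign}

\begin{Lem}\label{lemflip}
Assume that $A<0$ and that $E$ is not a square. If $\la$ is the value of a model, then so is $-\la$.
\end{Lem}

\begin{proof}
Let $(\La,\om,Q)$ be the model. The imaginary quadratic fields $\Q(\sqrt A)$ and $\Q(\sqrt{AE})$ are distinct.
By Dirichlet's theorem, there is a prime $r\nmid2AE$ which is inert in the first one and split in the second one.

The two roots $(\pm\sqrt{AB}+\sqrt{AE})/(2vA)$ in \eqref{eqroots} are the roots of a quadratic polynomial $P_1\in\Q_r[t]$.
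The space $\La\otimes\Q_r$ is the direct sum of the $Z$-stable planes $V^\pm:=\ker P_1(\pm Z)$.
Since $Z$ is skew-adjoint and $P_1(t)$ is prime to $P_1(-t)$, these planes are totally isotropic for $S$, hence also for $\om$.
The map $h$ which is multiplication by $r$ on $V^+$ and the identity on $V^-$ therefore multiplies $\om$ and $Q$ by $r$.

Let $\La'$ be the lattice with $\La'_r=h\La_r$ and $\La'_p=\La_p$ for $p\neq r$, and consider $(\La',\om/r,Q/r)$.
At $r$ it is isomorphic to the given model. At the other primes it differs from it by the unit $1/r$.
So it is a model, with the same $\rho$ and the same $\mu_j$.
Its Gauss sum is the image of $\tau=\pm\sqrt A$ under the inverse of the automorphism $\e(1/A)\mapsto\e(r/A)$ of
$\Q(\e(1/A))$. This image is $-\tau$, because $r$ is inert in $\Q(\sqrt A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proB}]
We take $A=-c$ and $B=m^2$, so that \eqref{eqdata} holds with the given $d$ and $E$.
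By Lemma \ref{lemvalue}, the value of a model is one of the numbers $\pm m\pm i(u+v)\sqrt c$.
Lemma \ref{lemflip} and complex conjugation give the other ones.
By Proposition \ref{protheta}, it remains to find one model. For $v>0$ we use Lemma \ref{lemstandard}.

Assume $v<0$. The prime $q$ divides $A$ and does not divide $m$. By Hensel's lemma, there is a unit $s\in\Z_q^*$ with
$s^2-ms+uvA=0$. Since $s+uvA/s=m$, one has
\[
P(t)=\Big(u^2-\frac{s^2}{A}\,t^2\Big)\Big(1-\frac{v^2A}{s^2}\,t^2\Big).
\]
For $\eta\in\Z_q^*$, consider the orthogonal sum
\[
\Big(\Z_q^2,\ uJ,\ \frac sm\,Q_1\Big)\ \oplus\ \Big(\Z_q^2,\ \eta J,\ \eta\,\frac{vA}{sm}\,Q_1\Big).
\]
Its polynomial is $\eta^2P$. The form $AQ_1$ is integral and $s/m\equiv1$ mod $A\Z_q$. So this is a triple, and its
finite form is that of $Q_1$. Its group is trivial, because $q\nmid d$.

The form $Q_1$ is a multiple of the norm form of the ramified extension $\Q_q(\sqrt A)$.
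The norms of this extension form a subgroup of index $2$ in $\Q_q^*$ which does not contain $\Z_q^*$.
Hence we can choose $\eta$ so that the sum is anisotropic. Lemma \ref{lemglue} gives the model.
\end{proof}

\subsection{Choosing the parameters}\label{secchoose}

\begin{proof}[Proof of Theorem \ref{thmsquare}]
We apply Proposition \ref{proB} with $u=1$ and $v=-1$, so that $d=m^2$.
For $m=5$ we take $c=q=3$, and $E=13$. For $m\geq7$ we take $c=4$ and $q=2$.
Then $E=m^2-16$ is odd and lies strictly between $(m-2)^2$ and $m^2$, so it is not a square.
\end{proof}

For Theorem \ref{thmmain} we need an integer $N$ close to $m$ with a prime factor that does not split in $\Q(\sqrt{-b})$.
We combine an elementary argument, in the spirit of Brauer's bound for the least quadratic non-residue \cite{Brauer},
with a table of pseudosquares. Such tables were used in a similar way in \cite{GMW}.

\begin{Fact}[\cite{LLS,BB}; see {\cite[A045535]{OEIS}}]\label{factable}
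Let $n_p$ be the least positive integer $n\equiv7$ {\rm mod} $8$ such that $-n$ is a non-zero square modulo every odd prime up to $p$. Then
\begin{align*}
n_{43}&=2\,155\,919,& n_{59}&=6\,077\,111,\\
n_{89}&=2\,570\,169\,839,& n_{113}&=328\,878\,692\,999 .
\end{align*}
\end{Fact}

\begin{Lem}\label{lemprime}
Let $b\equiv3$ {\rm mod} $4$ be squarefree and let $m>0$ be even, with $m^2\le8b$ and $d=m^2+b>10^7$.
Then there are $N$ and $q$ as in Proposition \ref{proA}.
\end{Lem}

\begin{proof}
The condition $q^2\nmid d$ follows from the others. Indeed, if $q^2\mid d$, then $q$ is odd, $q\nmid m$ because $b$ is squarefree,
and $-b$ is a square in $\Q_q$.

Let $\chi$ be the quadratic character of $\Q(\sqrt{-b})$. It has period $b$, and $\chi(-1)=-1$.
Let $k$ be the largest integer with $m+2k<\sqrt d$, and let $I:=\{m+1,\dots,m+k\}$.
For $N$ in $I$, the number $b'=d-(2N-m)^2$ is positive. The maximality of $k$ gives
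\begin{equation}\label{eqk}
b\le4(k+1)(m+k+1)\qquad\text{and}\qquad b\le136\,(k+1)^2 .
\end{equation}
For the second inequality we used $2(k+1)\geq b/(\sqrt d+m)\geq\sqrt b/(3+\sqrt8)$.

Assume that no suitable pair $(N,q)$ exists. We first make two remarks.

$(a)$ \emph{No element $N$ of $I$ has a prime factor $q$ with $\chi(q)=-1$.}
Otherwise $b'\equiv b$ mod $4q$, and neither $-b$ nor $-b'$ is a square in $\Q_q$.

$(b)$ \emph{One has $\chi(q)=1$ for every prime $q\le k/2$.}
Indeed $I$ contains two consecutive multiples of $q$, so $\chi(q)\ne-1$ by $(a)$.
Suppose that $q\mid b$. For each of these two multiples $N$, one has $b'\equiv b+4Nm$ mod $q^2$.
If both values of $b'$ were multiples of $q^2$, we would get $q\mid m$ and then $q^2\mid b$.
So one of them has $q$-adic valuation $1$, as $b$ does, and this gives a suitable pair.

Next we show that $k>40000$. Since $b\geq d/9$, this follows at once from \eqref{eqk} when $d>2\cdot10^{12}$.
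In general, $b>10^7/9$ gives $k\geq90$, and we apply alternately $(b)$ with Fact \ref{factable}, and \eqref{eqk}:
\begin{align*}
k\ge90&\ \Rightarrow\ b\ge n_{43}\ \Rightarrow\ k\ge125\ \Rightarrow\ b\ge n_{59}\ \Rightarrow\ k\ge211\\
&\ \Rightarrow\ b\ge n_{89}\ \Rightarrow\ k\ge4000\ \Rightarrow\ b\ge n_{113}\ \Rightarrow\ k>40000 .
\end{align*}

We now reach a contradiction. Set $L:=m+k$ and $h:=2+\sqrt{2L}$. One has $L<\sqrt d\le3\sqrt b<35(k+1)$, hence $h\le k/20$. By \eqref{eqk},
\[
5(L-h)^2-5(m+h)^2=5(k-2h)(2m+k)\geq\tfrac92\,k\,(m+k+1)>b .
\]
So there is a real number $y$ with $m+h<y<L-h$ and $5y^2\in b\Z$.
Let $w:=\lceil y\rceil$, and let $j\geq1$ be the least integer with $w^2-j^2<y^2$.
Then $(j-1)^2\le w^2-y^2<2L$, so that $j<h-1$. Thus $w-j$ and $w+j$ belong to $I$.
The integer $r:=5y^2-5(w^2-j^2)$ satisfies
\[
0<r\le5(2j-1)<k/2\qquad\text{and}\qquad 5(w-j)(w+j)\equiv-r\bmod b .
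\]
By $(b)$, $\chi(5)=\chi(r)=1$. Hence $\chi(w-j)\chi(w+j)=-1$, which contradicts $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The integrality of $\frac{\la-1}{2}$ is not affected when $\la$ is replaced by $-\la$ or $\overline\la$.
So the congruence is necessary, by Fact \ref{facB}.

Assume that it holds. Example \ref{exaB} and Galois conjugation settle the values $\sqrt a\pm i\sqrt b$,
and all four values when $a$ is not a square. It remains to treat $\la=-m+i\sqrt b$, where $a=m^2$ and $m>0$.
Let $K:=\Q(\sqrt{-b})$. When $2$ is unramified in $K$, we write $b=n^2c$ with $n\ge1$ and $c\equiv3$ mod $4$ squarefree.
\medskip

\noindent\emph{First case: $2$ is unramified in $K$ and $n\geq2$.}
If $n$ is even, then $m$ is odd. We take $(u,v)=(n-1,1)$, so that $E=m^2+4uvc\equiv5$ mod $8$.
If $n$ is odd, then $m$ is even. We take $(u,v)=(n-2,2)$, so that $E/4\equiv2$ or $3$ mod $4$.
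In both cases $E$ is not a square, and Proposition \ref{proB} applies.
\medskip

\noindent\emph{Second case: $2$ is unramified in $K$ and $n=1$.}
Here $m$ is even. If $m^2\le8b$, we use Lemma \ref{lemprime} and Proposition \ref{proA}.

If $m^2>8b$ and $b\nmid m$, some prime factor $q$ of $b$ does not divide $m$. We use Proposition \ref{proB} with
$c=b$ and $(u,v)=(2,-1)$. The integer $E=m^2-8b$ is positive, and $E/4\equiv2$ or $3$ mod $4$.

If $b\mid m$, set $b_1:=m^2/b$, which is a multiple of $4b$. Then $\la=i\sqrt b\,(1+i\sqrt{b_1})$, and $d$ is the product of
the coprime integers $b$ and $1+b_1$. The Gaussian $k\mapsto\e(2k^2/b)$ is $i\sqrt b$-critical on $\Z/b\Z$.
Example \ref{exaB} gives an even $(1+i\sqrt{b_1})$-critical function on $\Z/(1+b_1)\Z$.
Their tensor product is even and $\la$-critical.
\medskip

\noindent\emph{Third case: $2$ ramifies in $K$.}
Here $4\mid b$ and $m$ is odd. Assume first that $b>12(m+3)$. For $N=m+1$ and $N=m+3$, the two integers $-b'/4$ are negative, and
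they differ by $2m+8\equiv2$ mod $4$. So one of them is not a square in $\Q_2$, and Proposition \ref{proA} applies with $q=2$.

Assume now that $b\le12(m+3)$. Then $d\le(m+6)^2$, so $m\geq3157$.
We try Proposition \ref{proB} with $c=b$, $q=2$, and $(u,v)=(2,-1)$ or $(3,-2)$.
The corresponding integers $E$ are $m^2-8b$ and $m^2-24b$, and they are positive.
It remains to see that they are not both squares. If they were, there would be integers $0<j<j'<m/2$ with
\[
j(m-j)=2b,\qquad j'(m-j')=6b .
\]
The bound on $b$ gives $j\le24$ and $j'\le73$. Moreover $j'>3j$, and
\[
(j'-3j)\,m=j'^2-3j^2<73^2<2m .
\]
Hence $j'=3j+1$ and $m=6j^2+6j+1$. Since $m\geq3157$, one has $j=23$ or $24$, which gives $b=37835$ or $b=4\cdot10731$.
Both $37835$ and $10731$ are congruent to $3$ mod $4$. So $2$ is unramified in $K$, a contradiction.
\end{proof}

\subsection{Conclusion and open cases}

For $d>10^7$, the integrality of $\frac{\la-1}{2}$ is the only obstruction for a number $\pm\sqrt a\pm i\sqrt b$ with $a+b=d$
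to be $d$-critical. The examples $d=5$ and $d=11$ show that some lower bound on $d$ is needed, but we do not expect $10^7$ to be close to the best one.

Below this bound, Propositions \ref{proA} and \ref{proB} still apply to many values, and their assumptions are easy to test.
Together with \cite[Cor.~3.5]{B1}, they do not cover everything. For instance they say nothing about
\[
-3+2i\sqrt2\ \ (d=17),\qquad -4+i\sqrt7\ \ (d=23),\qquad -2+i\sqrt{23}\ \ (d=27).
\]
We do not know whether these three values are critical. Since $27\not\equiv2$ mod $3$, the last one is a natural test for the finitely many
remaining cases of \cite[Question 2.11]{B1}.

{\small
\begin{thebibliography}{9}

\bibitem{B1} Y.~Benoist, \emph{Convolution and square in abelian groups I}, arXiv:2205.08749.

\bibitem{B2} Y.~Benoist, \emph{Convolution and square in abelian groups II}, arXiv:2208.02528.

\bibitem{B3} Y.~Benoist, \emph{Convolution and square in abelian groups III}, arXiv:2401.03716.

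\bibitem{Brauer} A.~Brauer, \emph{\"Uber den kleinsten quadratischen Nichtrest}, Math. Z. 33 (1931), 161--176.

\bibitem{BB} N.~D.~Bronson and D.~A.~Buell, \emph{Congruential sieves on FPGA computers},
in Mathematics of Computation 1943--1993, Proc. Sympos. Appl. Math. 48, Amer. Math. Soc., 1994, 547--551.

\bibitem{GMW} A.~Granville, R.~A.~Mollin and H.~C.~Williams,
\emph{An upper bound on the least inert prime in a real quadratic field}, Canad. J. Math. 52 (2000), 369--380.

\bibitem{LLS} D.~H.~Lehmer, E.~Lehmer and D.~Shanks,
\emph{Integer sequences having prescribed quadratic character}, Math. Comp. 24 (1970), 433--451.

\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, \texttt{https://oeis.org/A045535}.

\bibitem{Voight} J.~Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\end{thebibliography}
}

\end{document}
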